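\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{q}[prop]{Question}
\def\Ric{{\rm Ric}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\cS{{\mathcal S}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\PP{{\mathbb P}}

\begin{document}
\title{Critical metrics of the Chen--Tian energy\\ and Gauntlett--Kim geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Energy functionals have guided the search for canonical K\"ahler metrics ever since Mabuchi introduced the K-energy. Chen and Tian \cite{CT} placed the K-energy at the start of a family $E_0,\dots,E_n$, which they used to prove convergence of the K\"ahler--Ricci flow. Let $\sigma_k$ be the $k$-th elementary symmetric function of the Ricci eigenvalues. The critical metrics of $E_k$ are those for which $\Delta\sigma_k-\sigma_{k+1}$ is constant. For $k=1$ this expression is
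\begin{equation}\label{S}
\cS(\omega)=\Delta R-\tfrac12\left(R^2-|\Ric|^2\right),
\end{equation}
which has order six in the K\"ahler potential.

K\"ahler--Einstein metrics are critical for every $E_k$. On a K\"ahler--Einstein Fano manifold they minimize $E_1$ in the anticanonical class, by Song and Weinkove \cite{SW} (see also Pali \cite{Pa}). Some years after \cite{CT}, X.~X.~Chen asked whether every critical metric of $E_1$ in the anticanonical class is K\"ahler--Einstein (see \cite{SW,To}). The corresponding statement for $E_0$ is elementary. For $E_n$ it was noted in \cite{CT} when $\Ric>0$, and it holds in general by Maschler \cite{Ma}. The best answer to Chen's question known to us is due to Tosatti \cite{To}, who treated all $k$ under the hypothesis $\Ric\ge0$. For $k=1$ his argument needs only $R>-n$. We answer the question affirmatively, in all dimensions and with no curvature hypothesis.

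\begin{theo}\label{main}
Let $(M,\omega)$ be a compact connected K\"ahler manifold with $2\pi c_1(M)=\lambda[\omega]$ for some $\lambda\ge0$. If $\omega$ is critical for $E_1$, then $\Ric(\omega)=\lambda\omega$.
\end{theo}

\begin{cor}\label{ytd}
A Fano manifold has a critical metric of $E_1$ in $2\pi c_1(M)$ if and only if it is K-polystable. This metric is unique up to automorphisms.
\end{cor}

\begin{rem}
For $2\le k\le n-1$ we do not obtain an unconditional result. We weaken Tosatti's hypothesis to the scalar condition $\sigma_k\ge0$ (Proposition \ref{higher}).
\end{rem}

The functional $E_1$ also applies to a problem of quite different origin. Call a K\"ahler metric a \emph{GK metric} if
\[
\cS(\omega)=0\qquad\text{and}\qquad R>0 .
\]
In Riemannian notation the equation reads $\Box R=\frac12R^2-R_{ab}R^{ab}$. It was found by Kim \cite{Kim} and studied in all dimensions by Gauntlett and Kim \cite{GK}. In complex dimensions three and four, its solutions give supersymmetric $AdS_3$ and $AdS_2$ solutions of supergravity. Couzens, Gauntlett, Martelli and Sparks \cite{CGMS,GMS} computed the physical invariants of these spaces from cohomological data, assuming that the metric exists. The existence problem was left open, and the compact examples known to us come from explicit formulas (see \cite{GKW,GK,BBC}). We solve the problem for a class of ruled manifolds.

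Let $N=N_1\times\dots\times N_r$, where $(N_a,\omega_a)$ is a compact connected K\"ahler manifold of dimension $d_a$ with $\Ric(\omega_a)=s_a\omega_a$. Let $L$ be a holomorphic line bundle with $-2\pi c_1(L)=\sum k_a[\omega_a]$, and let $M=\PP(\cO\oplus L)$ be its fibrewise compactification. For $c_a>|k_a|$, let $\Omega_c$ be the K\"ahler class which has area $4\pi$ on the fibres and restricts to $\sum(c_a-k_a)[\omega_a]$ on the zero section. Define polynomials $p,A,B,Q$ by
\begin{gather}
\prod_a(c_a+k_ax+ts_a)^{d_a}=p(x)+tA(x)+t^2B(x)+O(t^3),\label{pAB}\\
Q''=B,\qquad Q(\pm1)=\tfrac12p(\pm1).\nonumber
\end{gather}

\begin{theo}\label{gk}
The class $\Omega_c$ contains a GK metric if and only if
\begin{enumerate}
\item[(a)] $Q'(\pm1)=\mp A(\pm1)-\frac12p'(\pm1)$, and
\item[(b)] $Q>0$ on $[-1,1]$.
\end{enumerate}
\end{theo}

No symmetry of the metric is assumed. Condition (a) is cohomological. It says that $c_1(M)^2\cdot\Omega_c^{n-2}=0$ and that the Chen--Tian holomorphic invariant vanishes on the generator of the fibrewise $\mathbb C^*$-action. Condition (b) is a stability condition. It plays the role that positivity of the extremal polynomial plays in the work of Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACGT}.

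\begin{cor}\label{three}
Let $N=\PP^1\times\Sigma$, where $\Sigma$ is a compact Riemann surface.
\begin{enumerate}
\item If $\Sigma$ has positive genus, or if $L$ has degree $0$ or $\pm1$ on $\PP^1$, then (a) alone implies existence.
\item For each $k\ge5$, the toric threefold $\PP(\cO\oplus\cO(k,-k))$ over $\PP^1\times\PP^1$ has a K\"ahler class $\Omega$ with $c_1^2\cdot\Omega=0$ and vanishing Chen--Tian invariant, containing metrics of positive scalar curvature. This class contains a GK metric if $k\ge6$, and none if $k=5$.
\end{enumerate}
\end{cor}

\begin{rem}
The second statement contrasts with the theorem of Wang and Zhu \cite{WZ}, by which the Futaki invariant is the only obstruction to a K\"ahler--Einstein metric on a toric Fano manifold. The first statement also holds for transverse K\"ahler structures on sphere bundles, which is the form relevant to supergravity (Section 5).
\end{rem}

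The earlier approach to Chen's question examines the equation at a minimum of $R$. When $\lambda=1$ and $n\ge2$, it gives $R^2\ge n^2$ there. A lower curvature bound is then needed to exclude the branch $R\le-n$.

We follow instead the method of \cite{CT}, which draws its information from derivatives of the Lagrangians $E_k$. Along a flow these derivatives give integrals with a sign, and along holomorphic vector fields they give invariants. Write $\Ric-\lambda\omega=\ddb h$. The K\"ahler--Ricci flow moves the potential in the direction $-h$, and the proof that $E_1$ decreases along it uses a lower Ricci bound. Our main observation is that no such bound is needed in the direction $e^{-h/2}$:
\begin{equation}\label{key}
dE_1\big(e^{-h/2}\big)=-\frac1{nV}\int_M\Big(\big|h_{ij}-\tfrac12h_ih_j\big|^2+n\lambda|\partial h|^2\Big)e^{-h/2}\,\omega^n .
\end{equation}
This identity is in the spirit of Obata's argument in conformal geometry \cite{Ob}. The same exponent $\frac12$ occurs in Chen and Cheng's gradient estimate for the volume ratio \cite{CC}. For Theorem \ref{gk} we differentiate $E_1$ in the direction of a function of a moment map. This gives both the obstruction (b) and a first integral of the equation.

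Section 2 fixes notation and recalls the functionals. Section 3 proves (\ref{key}) and the rigidity results. Section 4 treats automorphisms and invariants of GK metrics, and Section 5 constructs GK metrics. In Section 6 we deduce the results stated above and list some questions.

\section{Background in K\"ahler geometry}

\subsection{Notation}

Throughout, $M$ is compact and connected, of complex dimension $n$. We write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$, $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $V=\int_M\omega^n$. The Ricci form is $\rho=\Ric(\omega)=-\ddb\log\det g$, and
\[
(\omega+t\rho)^n=\sum_k\sigma_kt^k\,\omega^n,\qquad \sigma_1=R,\qquad\sigma_2=\tfrac12(R^2-|\Ric|^2).
\]
We compute in unitary frames and sum over repeated indices. Subscripts on a function denote covariant derivatives, taken from left to right, except that $R_{i\bar j}$ is always the Ricci tensor. We use the standard identities
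\begin{equation}\label{comm}
f_{i\bar jj}=(\Delta f)_i,\qquad f_{ij\bar j}=(\Delta f)_i+R_{i\bar j}f_j,\qquad\nabla_kR_{i\bar j}=\nabla_iR_{k\bar j},
\end{equation}
and their conjugates.

\subsection{The functionals of Chen and Tian}

We need only the first variation of $E_k$ (\cite[Section 4]{CT}, with the normalization of \cite{SW} in a general K\"ahler class). Along $\omega+t\ddb\psi$ it is
\begin{equation}\label{dE}
dE_k(\psi)=\frac{k+1}{\binom nkV}\int_M\psi\left(\Delta\sigma_k-\sigma_{k+1}+\overline{\sigma}_{k+1}\right)\omega^n ,
\end{equation}
where $\overline{\sigma}_{k+1}$ is the average of $\sigma_{k+1}$. If $\psi$ is the potential of a holomorphic vector field, then $dE_k(\psi)$ depends only on the field and the class \cite[Section 5]{CT}. For $k=1$ we call it the Chen--Tian invariant.

\section{A direction in which $E_1$ decreases}

In this section we assume that $R_{i\bar j}=\lambda g_{i\bar j}+h_{i\bar j}$ for a real constant $\lambda$ and a real function $h$. Put
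\[
u=e^{-h/2},\qquad T_{ij}=h_{ij}-\tfrac12h_ih_j,\qquad\text{so that}\qquad u_{ij}=-\tfrac12uT_{ij}.
\]

\subsection{The equation as a double divergence}

\begin{lem}\label{div}
For every such metric,
\[
\cS+\tbinom n2\lambda^2=\nabla_{\bar i}\nabla_{\bar j}T_{ij}-n\lambda\Delta h .
\]
\end{lem}

\begin{proof}
By (\ref{comm}),
\[
h_{ij\bar j}=(\Delta h)_i+\lambda h_i+h_{i\bar j}h_j,\qquad\nabla_{\bar j}(h_ih_j)=h_{i\bar j}h_j+h_i\Delta h .
\]
Therefore
\[
\nabla_{\bar j}T_{ij}=(\Delta h)_i+\lambda h_i+\tfrac12\left(h_{i\bar j}h_j-h_i\Delta h\right).
\]
In the divergence of the last bracket the third derivatives cancel:
\[
\nabla_{\bar i}\left(h_{i\bar j}h_j-h_i\Delta h\right)=(\Delta h)_{\bar j}h_j+|h_{i\bar j}|^2-(\Delta h)^2-h_i(\Delta h)_{\bar i}=|h_{i\bar j}|^2-(\Delta h)^2 .
\]
Thus
\[
\nabla_{\bar i}\nabla_{\bar j}T_{ij}=\Delta^2h+\lambda\Delta h-\tfrac12\left((\Delta h)^2-|h_{i\bar j}|^2\right).
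\]
On the other hand, $R=n\lambda+\Delta h$ and $|\Ric|^2=n\lambda^2+2\lambda\Delta h+|h_{i\bar j}|^2$. Substituting in (\ref{S}), we get
\[
\cS=\Delta^2h-\tbinom n2\lambda^2-(n-1)\lambda\Delta h-\tfrac12\left((\Delta h)^2-|h_{i\bar j}|^2\right).
\]
The lemma follows by subtraction.
\end{proof}

\begin{prop}\label{obata}
For every real $\kappa$,
\[
\int_Mu\left(\cS+\tbinom n2\lambda^2+\kappa(R-n\lambda)\right)\omega^n=-\frac12\int_Mu\left(|T|^2+(n\lambda-\kappa)|\partial h|^2\right)\omega^n .
\]
In particular (\ref{key}) holds.
\end{prop}

\begin{proof}
Integration by parts gives
\[
\int_Mu\,\nabla_{\bar i}\nabla_{\bar j}T_{ij}\,\omega^n=\int_Mu_{\bar i\bar j}T_{ij}\,\omega^n=-\frac12\int_Mu|T|^2\omega^n
\]
and
\[
\int_Mu\,\Delta h\,\omega^n=\frac12\int_Mu|\partial h|^2\omega^n .
\]
Now apply Lemma \ref{div}. For (\ref{key}), take $\kappa=0$ and use (\ref{dE}) with $\overline\sigma_2=\binom n2\lambda^2$.
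\end{proof}

\subsection{Rigidity}

\begin{theo}\label{rigid}
Suppose that $\cS+\kappa R$ is constant, where either $\kappa<n\lambda$ or $\kappa=\lambda=0$. Then $\Ric=\lambda\omega$.
\end{theo}

\begin{proof}
By Lemma \ref{div}, the bracket on the left in Proposition \ref{obata} has mean zero. Being constant, it vanishes. If $\kappa<n\lambda$, we conclude that $\partial h=0$.

If $\kappa=\lambda=0$, we conclude that $u_{ij}=0$. Then (\ref{comm}) gives
\[
0=u_{ij\bar j}=(\Delta u)_i+h_{i\bar j}u_j=\nabla_i\left(\Delta u+h_{\bar j}u_j\right).
\]
So the real function $\Delta u+h_{\bar j}u_j=\Delta u-\frac12u|\partial h|^2$ is a constant $c$. Evaluating at a minimum of $u$, we see that $c\ge0$. Integration gives $cV=-\frac12\int_Mu|\partial h|^2\omega^n$. Hence $\partial h=0$ in this case too.
\end{proof}

The parameter $\kappa$ gives a first application to GK metrics.

\begin{cor}
Let $M$ be Fano of dimension $n\ge2$, and let $\omega\in2\pi c_1(M)$. Let $(\Sigma,\omega_\Sigma)$ be a compact curve with $\Ric(\omega_\Sigma)=-\frac{n-1}2\omega_\Sigma$. The product metric on $M\times\Sigma$ is a GK metric if and only if $\omega$ is K\"ahler--Einstein.
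\end{cor}

\begin{proof}
The equation on the product is $\cS(\omega)+\frac{n-1}2R(\omega)=0$, so Theorem \ref{rigid} applies. Conversely, a K\"ahler--Einstein metric solves this equation, and the product has scalar curvature $\frac{n+1}2$. This last direction is known \cite{GKW}.
\end{proof}

\subsection{The higher functionals}

Here we combine Tosatti's minimum principle \cite{To} with a connectedness argument.

\begin{prop}\label{higher}
Let $\lambda=1$ and $1\le k\le n-1$. If $\omega$ is critical for $E_k$ and $\sigma_k\ge0$, then $\omega$ is K\"ahler--Einstein.
\end{prop}

\begin{proof}
Put $e_j=\sigma_j/\binom nj$. The equation is $(k+1)\Delta e_k=(n-k)(e_{k+1}-1)$. The open set $U=\{e_1>0,\dots,e_k>0\}$ contains the minimum points of $h$. On $\overline U$, Maclaurin's inequalities give
\[
e_j\ge e_k^{j/k}\quad(j\le k),\qquad e_{k+1}\le e_k^{(k+1)/k}.
\]
At a boundary point of $U$ we would have $e_k=0$ and $e_{k+1}\le0$, hence $\Delta e_k<0$. This is impossible at a minimum of $e_k$, so $U=M$.

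At a minimum of $e_k$ the equation gives $e_{k+1}\ge1$, and so $e_k\ge1$. Thus $e_k\ge1$ and $e_1\ge1$ everywhere. This says that $\Delta h\ge0$, so $h$ is constant.
\end{proof}

\section{Automorphisms and invariants}

From now on the K\"ahler class is arbitrary. We first show that a GK metric inherits the circle symmetries of the complex manifold. We then attach invariants to such a symmetry.

\subsection{The second variation}

Let $\mathbb L\psi=\frac d{dt}\big|_{t=0}\cS(\omega+t\ddb\psi)$, extended complex-linearly in $\psi$. This operator commutes with complex conjugation. Put $\gamma_{\bar j}=\psi_{\bar j\bar kk}$.

\begin{lem}\label{hess}
If $\cS(\omega)$ is constant, then for every complex function $\psi$,
\begin{gather}
\mathbb L\psi=-\Delta\nabla_j\gamma_{\bar j}-\nabla_i(R_{j\bar i}\gamma_{\bar j})+\nabla_j\nabla_k(R\psi_{\bar j\bar k}),\label{L}\\
\int_M\bar\psi\,\mathbb L\psi\,\omega^n=\int_M\left(|\gamma|^2+R|\psi_{\bar j\bar k}|^2\right)\omega^n .\label{LL}
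\end{gather}
\end{lem}

\begin{proof}
Let $X=\psi_{\bar k}\nabla_k$, and denote variations by a dot. By (\ref{comm}),
\[
\gamma_{\bar j}=(\Delta\psi)_{\bar j}+R_{k\bar j}\psi_{\bar k},\qquad\nabla_i\gamma_{\bar j}=(\Delta\psi)_{i\bar j}+R_{k\bar j}\psi_{i\bar k}+XR_{i\bar j}.
\]
Since $\dot R_{i\bar j}=-(\Delta\psi)_{i\bar j}$, it follows that
\[
\dot R=XR-\nabla_j\gamma_{\bar j},\qquad\tfrac12\left(|\Ric|^2\right)^{\textstyle\cdot}=\tfrac12X|\Ric|^2-R_{j\bar i}\nabla_i\gamma_{\bar j}.
\]
With $\nabla_iR_{j\bar i}=\nabla_jR$, these give
\[
\dot\sigma_2=X\sigma_2-\nabla_i\left(R\gamma_{\bar i}-R_{j\bar i}\gamma_{\bar j}\right).
\]
For any function $f$ we have $\Delta(Xf)=X\Delta f+\psi_{j\bar k}f_{k\bar j}+\nabla_j(\psi_{\bar j\bar k}f_k)$, while $\dot\Delta f=-\psi_{j\bar k}f_{k\bar j}$. Hence
\[
(\Delta R)^{\textstyle\cdot}=X\Delta R+\nabla_j(\psi_{\bar j\bar k}\nabla_kR)-\Delta\nabla_j\gamma_{\bar j}.
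\]
Subtracting and using $X\cS=0$, we obtain (\ref{L}).

Now multiply by $\bar\psi$ and integrate by parts. The first two terms give the integral of $\gamma_{\bar j}\big((\Delta\bar\psi)_j+R_{j\bar i}\bar\psi_i\big)=|\gamma|^2$. The third gives the integral of $R|\psi_{\bar j\bar k}|^2$.
\end{proof}

Let $G$ be the connected group of automorphisms whose Lie algebra $\mathfrak g$ consists of the holomorphic vector fields with a zero. These are exactly the fields $\psi_{\bar k}\nabla_k$ with $\psi_{\bar j\bar k}=0$. The classical argument of Matsushima, Lichnerowicz and Calabi (cf. \cite{Ca}) now applies.

\begin{cor}\label{mats}
Let $\omega$ be a GK metric. For every circle subgroup of $G$ there is $\phi\in G$ such that $\phi^*\omega$ is invariant under that circle.
\end{cor}

\begin{proof}
Since $R>0$, formulas (\ref{L}) and (\ref{LL}) show that $\ker\mathbb L=\{\psi:\psi_{\bar j\bar k}=0\}$. This space is therefore stable under conjugation. So $\mathfrak g=\mathfrak k\oplus J\mathfrak k$, where $\mathfrak k$ is the Lie algebra of the group $K$ of isometries in $G$.

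Any compact subgroup of $G$ preserves some K\"ahler metric, so its Lie algebra $\mathfrak k'$ satisfies $\mathfrak k'\cap J\mathfrak k'=0$. Hence $\dim\mathfrak k'\le\dim\mathfrak k$. The maximal compact subgroups of a connected Lie group are connected and mutually conjugate. Thus $K$ is one of them, and every circle is conjugate into $K$.
\end{proof}

\subsection{Functions of a moment map}

Fix a circle in $G$ and a fixed point $o$. Let $\xi$ be the holomorphic generator of the associated $\mathbb C^*$-action. For an invariant K\"ahler metric, define the real moment map $x$ by $\iota_\xi\omega=\sqrt{-1}\,\bar\partial x$ and $x(o)=-1$. Put $y=-\Delta x$.

\begin{prop}\label{inv}
For smooth $f:\mathbb R\to\mathbb R$, the number
\[
\cI(f)=\int_M\left(f(x)\sigma_2+f'(x)yR+\tfrac12f''(x)y^2\right)\omega^n
\]
is the same for all invariant metrics in $[\omega]$. Moreover,
\begin{equation}\label{fx}
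\int_Mf(x)\,\cS\,\omega^n=\int_Mf''(x)\left(R|\partial x|^2+\tfrac12y^2\right)\omega^n-\cI(f).
\end{equation}
\end{prop}

\begin{proof}
An invariant variation $\psi$ of the potential changes $x$ by $\xi\psi$. So it changes $\int_Mf(x)\omega^n$ by $\int_M(f'(x)\xi\psi+f(x)\Delta\psi)\omega^n=0$. This is the usual invariance of the Duistermaat--Heckman measure.

By (\ref{comm}) we have $\iota_\xi\rho=\sqrt{-1}\,\bar\partial y$. The value $y(o)$ is minus the trace of the linearization of $\xi$ at $o$, so it does not depend on the metric. For small $t$ we may therefore apply the same invariance to $\omega+t\rho$. It shows that $\int_Mf(x+ty)(\omega+t\rho)^n$ is independent of the metric. The coefficient of $t^2$ in its Taylor expansion is $\cI(f)$.

Finally, $\int_Mf(x)\Delta R\,\omega^n=\int_MR\,(f''(x)|\partial x|^2-f'(x)y)\,\omega^n$, which gives (\ref{fx}).
\end{proof}

The number $\cI(1)$ is a positive multiple of $c_1^2\cdot[\omega]^{n-2}$. When it vanishes, (\ref{dE}) and (\ref{fx}) show that $\cI(x)$ is a nonzero multiple of the Chen--Tian invariant of $\xi$.

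\section{GK metrics on ruled manifolds}

\subsection{Reduction to a second order equation}

We use Calabi's ansatz \cite{Ca} in its momentum form \cite{HS,ACGT}. Choose a Hermitian norm on $L$ such that $\tau=\log|\cdot|^2$ satisfies $\ddb\tau=\sum k_a\omega_a$. A \emph{profile} is a function $\Phi\in C^\infty[-1,1]$, positive on $(-1,1)$, with
\begin{equation}\label{bc}
\Phi(\pm1)=0,\qquad\Phi'(\pm1)=\mp\beta_\pm\,p(\pm1).
\end{equation}
Define $x(\tau)$ by $dx/d\tau=\Phi/p$, and put
\begin{equation}\label{ans}
\omega=\sum_a(c_a+k_ax)\omega_a+\frac\Phi p\sqrt{-1}\,\partial\tau\wedge\bar\partial\tau .
\end{equation}
When $\beta_\pm=1$, this extends to a smooth K\"ahler metric in $\Omega_c$. Its moment map is $x$, and $x_*\omega^n=C\,p\,dx$ for a constant $C>0$.

In the rest of this section we allow arbitrary $\beta_\pm>0$ and real $k_a$. To see their meaning, take Hermitian line bundles $L_\pm$ whose curvatures are combinations of the $\omega_a$. On $L_-\oplus L_+$ put $\tau=\beta_-^{-1}\log|z_-|^2-\beta_+^{-1}\log|z_+|^2$. Then (\ref{ans}) is a smooth transverse K\"ahler metric on the unit sphere bundle, for the possibly irregular foliation which rotates $z_\pm$ at speeds $\beta_\pm$.

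For the metric (\ref{ans}) one has
\[
|\partial x|^2=\Phi/p,\qquad\Delta f(x)=(\Phi f')'/p,\qquad y=-\Phi'/p .
\]
The Ricci form is $\sum s_a\omega_a-\ddb\log\Phi$. Its eigenvalues are $y'$ and the numbers $(s_a+k_ay)/(c_a+k_ax)$, the latter with multiplicity $d_a$. Expanding $(1+ty')\prod(c_a+k_a(x+ty)+ts_a)^{d_a}$ by (\ref{pAB}), we find
\begin{equation}\label{curv}
pR=A+(py)'=A-\Phi'',\qquad p\sigma_2=B+\left(Ay+\tfrac12p'y^2\right)' .
\end{equation}
Formula (\ref{fx}) suggests the quantity $q=\Phi R+\frac12py^2$. From $\Phi'=-py$ and (\ref{curv}) we obtain
\begin{equation}\label{qq}
q'=\Phi R'-Ay-\tfrac12p'y^2,\qquad q''=p\,\cS+B .
\end{equation}
These are formal identities, valid for any smooth $\Phi$ on a subinterval of $[-1,1]$, whether or not it is positive. Since $R$ and $\sigma_2$ are symmetric functions of real numbers, $\sigma_2\le\frac12R^2$. In particular,
\begin{equation}\label{flat}
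q''\ge B\quad\text{on every interval where }R\equiv0 .
\end{equation}

Define $Q$ by $Q''=B$ and $Q(\pm1)=\frac12\beta_\pm^2p(\pm1)$. Condition (a) now takes the form
\begin{equation}\label{a}
Q'(\pm1)=\mp\beta_\pm A(\pm1)-\tfrac12\beta_\pm^2p'(\pm1).
\end{equation}
A profile has $y(\pm1)=\pm\beta_\pm$. Hence $q(\pm1)=Q(\pm1)$, and (\ref{a}) says that $q'(\pm1)=Q'(\pm1)$. By (\ref{qq}), a profile satisfies $\cS=0$ if and only if $q=Q$, that is,
\begin{equation}\label{ode}
\Phi\,(A-\Phi'')+\tfrac12\Phi'^2=pQ .
\end{equation}

\subsection{Existence}

\begin{theo}\label{exist}
Suppose that (\ref{a}) holds and that $Q>0$ on $[-1,1]$. Then there is a unique profile which solves (\ref{ode}) and has $R>0$ on $[-1,1]$.
\end{theo}

We begin with two barriers. Let $\Phi_\pm$ be the solution of $\Phi''=A$ which satisfies (\ref{bc}) at the single endpoint $\pm1$.

\begin{lem}\label{barrier}
Under the hypotheses of Theorem \ref{exist}, $\mp\Phi_\pm'\ge\sqrt{2pQ}$ on $[-1,1]$.
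\end{lem}

\begin{proof}
For $\Phi_\pm$ we have $R=0$ and $q=\Phi_\pm'^2/(2p)$. By (\ref{flat}), the function $q-Q$ is convex. It vanishes together with its derivative at $\pm1$. Hence $\Phi_\pm'^2\ge2pQ>0$, and $\Phi_\pm'$ keeps the sign it has at $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Step 1: a truncated equation.} For $\delta>0$ consider
\begin{equation}\label{trunc}
A-\Phi''=\frac{\left(pQ-\frac12\Phi'^2\right)_+}{\max(\Phi,\delta)},\qquad\Phi(\pm1)=\delta ,
\end{equation}
where $(\cdot)_+$ is the positive part. The right side is bounded and continuous, so Schauder's fixed point theorem gives a $C^2$ solution $\Phi_\delta$. The right side is also Lipschitz in $(\Phi,\Phi')$ and nonincreasing in $\Phi$. Therefore the comparison principle holds.

By Lemma \ref{barrier}, the functions $\delta+\Phi_\pm$ solve the differential equation and are at least $\delta$. Fix $\epsilon>0$ so small that $(\min pQ-2\epsilon^2)/(2\epsilon)\ge\max|A|+2\epsilon$. For $\delta\le\epsilon$, the function $\delta+\epsilon(1-x^2)$ is then a subsolution. Consequently
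\[
\epsilon(1-x^2)\le\Phi_\delta-\delta\le\min(\Phi_-,\Phi_+).
\]
The function $\Phi_\delta-\delta-\Phi_\pm$ is concave and nonpositive, and it vanishes at $\pm1$. So $\Phi_+'\le\Phi_\delta'\le\Phi_-'$.

Along a sequence $\delta\to0$, the $\Phi_\delta$ converge uniformly on $[-1,1]$ and in $C^2_{\rm loc}(-1,1)$. The limit $\Phi$ obeys the same bounds with $\delta=0$. Defining $y$ and $R$ from $\Phi$ as before, we have
\begin{equation}\label{lim}
\Phi R=w_+\quad\text{on }(-1,1),\qquad\text{where }w=Q-\tfrac12py^2 .
\end{equation}

\emph{Step 2: the boundary slopes.} The function $\Phi'-\Phi_-'$ is bounded and monotone. Hence $\Phi\in C^1[-1,1]$ and $R$ is integrable. The bounds above give $2\epsilon\le\Phi'(-1)\le\beta_-p(-1)$. If the last inequality were strict, then $w(-1)>0$, and (\ref{lim}) would give $R\ge c/(1+x)$ near $-1$ with $c>0$. This contradicts integrability. The same argument applies at $1$. So (\ref{bc}) holds and $w(\pm1)=0$.

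\emph{Step 3: removing the truncation.} Suppose that $\{w<0\}$ has a component. By Step 2, $w$ vanishes at both of its ends. On this component $R=0$, so $\Phi$ is a polynomial and $w=Q-q$. By (\ref{flat}), $w$ is concave there, which is impossible. Thus $w\ge0$. So $\Phi$ solves (\ref{ode}), is smooth on $(-1,1)$, and has $R\ge0$.

\emph{Step 4: smoothness at the endpoints.} Put $t=1+x$. By (\ref{curv}) and (\ref{qq}),
\[
(py)'=pR-A,\qquad\Phi R'=e:=Q'+Ay+\tfrac12p'y^2 .
\]
Here $e$ is a polynomial in $(x,y)$, which vanishes at $(-1,-\beta_-)$ by (\ref{a}). Since $\Phi\ge\epsilon t$ near $t=0$, we get successively
\[
R'=O(t^{-1}),\quad R=O(|\log t|),\quad y+\beta_-=O(t|\log t|),\quad R'=O(|\log t|).
\]
So $R$ is continuous up to $t=0$. If $R$ is of class $C^m$ up to $t=0$, then $y$, $e$ and $\Phi$ are of class $C^{m+1}$. It follows that $R'=(e/t)/(\Phi/t)$ is of class $C^m$. By induction $\Phi$ is smooth at $-1$, and likewise at $1$.

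\emph{Step 5: positivity.} We have $(\Phi R')'=p\sigma_2\le\frac12pR^2\le C_1R$. Suppose that $R(x_0)=0$ for some $x_0\in[-1,1]$. Then $\Phi R'$ vanishes at $x_0$, and $\Phi(x)\ge c|x-x_0|$ nearby. Let $m(x)$ be the maximum of $R$ between $x_0$ and $x$. One integration gives ${\rm sgn}(x-x_0)R'(x)\le C_2m(x)$, and another gives $m(x)\le C_2|x-x_0|m(x)$. So $R$ vanishes near $x_0$, and hence everywhere by connectedness. But at a maximum of $\Phi$ we have $\Phi R=Q>0$. Therefore $R>0$.

\emph{Step 6: uniqueness.} Let $\Phi_1,\Phi_2$ be two such profiles. At a positive maximum of $\Phi_2-\Phi_1$ we would have $y_2=y_1$ and $R_2\ge R_1>0$. This gives $q_2>q_1$, a contradiction.
\end{proof}

\subsection{Dimension three}

\begin{lem}\label{auto}
Let $N$ be a product of two curves, and assume (\ref{a}). Suppose that either $s_1s_2\le0$, or both $s_1+k_1\beta_+$ and $s_1-k_1\beta_-$ are positive. Then $Q>0$ on $[-1,1]$.
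\end{lem}

\begin{proof}
Here $Q''=s_1s_2$ and $Q(\pm1)>0$. If $s_1s_2\le0$, then $Q$ is concave and we are done.

In the remaining case the hypothesis gives $s_1>0$ and $s_1\pm\frac12k_1\beta_\pm>0$. Hence $s_2>0$. We rewrite (\ref{a}) as
\[
\mp Q'(\pm1)=\beta_\pm\,p(\pm1)\sum_{a=1}^2\frac{s_a\pm\frac12k_a\beta_\pm}{c_a\pm k_a}.
\]
For the sign with $\pm k_2\ge0$, the right side is positive. So $Q'(1)<0$ or $Q'(-1)>0$. Being convex, $Q$ is then monotone on $[-1,1]$, and therefore positive.
\end{proof}

The second hypothesis says that the fibre over $N_2$ is transversally Fano. For such fibres, the cohomological condition (\ref{a}) thus guarantees a transverse GK metric, whatever the genus of the base.

\section{Proofs of the main results and further questions}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{ytd}]
By (\ref{dE}), a critical metric of $E_1$ has constant $\cS$. The theorem is therefore the case $\kappa=0$ of Theorem \ref{rigid}. A Fano manifold admits a K\"ahler--Einstein metric if and only if it is K-polystable \cite{CDS,Ti,Be}, and this metric is unique up to automorphisms \cite{BM}. This gives the corollary.
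\end{proof}

\begin{proof}[Proof of Theorem \ref{gk}]
Sufficiency is Theorem \ref{exist} with $\beta_\pm=1$.

For necessity, consider the fibrewise circle action, with $o$ in the zero section. We first compute $\cI$ from any metric of the form (\ref{ans}). By (\ref{fx}) and (\ref{qq}), and since $q=Q$ at $\pm1$,
\begin{equation}\label{IQ}
C^{-1}\cI(f)=\int_{-1}^1\left(f''q-f(q-Q)''\right)dx=\int_{-1}^1f''Q\,dx+\Big[f\,(Q'-q')\Big]_{-1}^1 .
\end{equation}
So (a) holds if and only if $\cI$ vanishes on affine functions.

Now let $\omega\in\Omega_c$ be any GK metric. By Corollary \ref{mats} we may assume that it is invariant. Its moment map has range $[-1,1]$, and its only critical points are the two fixed sections. By (\ref{fx}),
\[
\cI(f)=\int_Mf''(x)\left(R|\partial x|^2+\tfrac12y^2\right)\omega^n .
\]
Taking $f$ affine proves (a). Comparing with (\ref{IQ}) for general $f$, we obtain
\[
C\,Q\,dx=x_*\left(\left(R|\partial x|^2+\tfrac12y^2\right)\omega^n\right).
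\]
Over $(-1,1)$, the map $x$ is a proper surjective submersion and $R|\partial x|^2>0$. So the right side has a continuous positive density there. Since $Q(\pm1)>0$, this proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Give each curve a metric of constant curvature and area $2\pi$. Then $s_a$ is its Euler characteristic, and $-k_a$ is the degree of $L$ on it. The first statement follows from Lemma \ref{auto} and Theorem \ref{gk}.

For the second, give both factors the parameter $c=(k^2-4)/4$, which exceeds $k$ when $k\ge5$. Then
\[
p=c^2-k^2x^2,\qquad A=4c,\qquad B=4,\qquad Q=2(x^2-1)+\tfrac12(c^2-k^2).
\]
Condition (a) reads $4=k^2-4c$, so it holds. The profile $\Phi=\frac12p(1)(1-x^2)$ has $pR=4c+p(1)>0$.

Since $L^{\pm1}$ have no sections, the holomorphic vector fields form the algebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\mathbb C\xi$. The Chen--Tian invariant vanishes on $\xi$ by (a). It vanishes on the other two summands because it is invariant under $SU(2)\times SU(2)$.

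The minimum of $Q$ is $Q(0)$. This equals $-23/32$ for $k=5$, and it is at least $12$ for $k\ge6$. Theorem \ref{gk} finishes the proof.
\end{proof}

We end with two problems which our arguments do not reach.

\begin{q}
Can the hypothesis $\sigma_k\ge0$ be removed from Proposition \ref{higher} for $2\le k\le n-1$? The analogous statement for $c_1=0$ is false. Indeed, the product of any metric on an elliptic curve with a flat torus has $\sigma_k=0$ for all $k\ge2$.
\end{q}

\begin{q}
Which stability condition characterizes the existence of GK metrics in an arbitrary K\"ahler class? By (\ref{fx}), it must imply $\cI(f)\ge0$ for every circle in $G$ and every convex $f$.
\end{q}

\end{document}
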